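\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{alg}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\sig}{sig}

\title[The disguised toric locus and subdivisions]{The disguised toric locus and subdivisions of the Newton polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

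\begin{abstract}
A mass-action system is \emph{disguised toric} if a complex balanced system generates the same differential equations. Brustenga i Moncusí, Craciun and Sorea determined the rate constants with this property for the complete graph on four collinear vertices. We give a criterion for every reaction network. It consists of one inequality at the steady state for each coarsest regular subdivision of the Newton polytope, and for integer vertices it yields a quantifier-free formula in the rate constants. We obtain closed forms for the $N$-gon on a line, for every $N$ and in every chamber, and for all strongly connected networks of deficiency one. We also show that the disguised toric locus of the $N$-gon on a line is given in each chamber by a system of polynomial inequalities if and only if $N\le 5$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Complex balanced mass-action systems, also called toric dynamical systems \cite{CDSS}, are among the few nonlinear systems whose behaviour is understood in every dimension. Horn and Jackson \cite{HJ} showed that they have a strict Lyapunov function and, up to conservation laws, a single positive steady state. These conclusions concern only the differential equations, and many networks can generate the same equations. They therefore hold for every system that admits a complex balanced realization. Such systems were named \emph{disguised toric} in \cite{BCS}. The rate constants of a network $G$ that produce them form its \emph{disguised toric locus} $\hat K(G)$.

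The main theorem of Brustenga i Moncusí, Craciun and Sorea \cite[Theorem 4.3]{BCS} computes $\hat K(G)$ for the complete graph on four equally spaced collinear vertices. Its parameter space has four chambers. Three lie inside the locus, and in the fourth the locus is given by the Segre inequality $k_2^*k_3^*\le k_1^*k_4^*$. For $N$ collinear vertices there are $2^{N-2}$ chambers. Those with a single sign change lie inside the locus \cite[Theorem 7.2]{BCS}, and the locus in the others was not determined there.

Much has since been learned about $\hat K(G)$. It is invariant under affine transformations of $G$ \cite{HSSY}, it is path connected \cite{CDJ1}, and its dimension can be computed \cite{CDJ2}. Boros, Craciun, Henriksson, Jin and Rojas La Luz \cite{BCHJR} proved that, under a mild hypothesis, it is a contractible manifold with boundary. They computed it for several networks by first projecting a polyhedral cone, which gives the \emph{disguised toric flux cone}, and then eliminating quantifiers. Müller, Deshpande and Regensburger \cite{MDR} removed the concentrations from the second step, leaving an existential quantifier over the flux cone. Both papers point to the explicit description of $\hat K(G)$ as a remaining difficulty.

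Our main contribution is such a description for every network. Write the system as $\dot x=\sum_i x^{y_i}u_i$, and let $P$ be the convex hull of the sources $y_i$. Theorem~\ref{thm:main} states that the system is disguised toric if and only if no $u_i$ points out of $P$, a positive steady state $x$ exists, and
\[
 \sum_i x^{y_i}\,\varphi'(y_i;u_i)\le 0
\]
for finitely many convex functions $\varphi$, one for each coarsest regular subdivision of $P$. Here $\varphi'$ is the directional derivative. In particular, this gives inequalities for the flux cone of every network.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:folds} proves the general criterion and makes it explicit for convex polygons.

Section~\ref{sec:line} settles the $N$-gon on a line for all $N$, all chambers and all spacings (Theorem~\ref{thm:line}). The system is governed by one polynomial. Wherever its coefficients pass from negative to positive, we cut it into a head and a tail. The condition is that no positive root of the tail exceeds a positive root of the head. For $N=4$ this is the Segre inequality. In general the Segre variety is replaced by resultants, and for $N\ge6$ a system of polynomial inequalities no longer suffices (Theorem~\ref{thm:boundary}). As $N$ grows, the locus fills almost all of the unit cube of rate constants, while the share of the single-sign-change chambers tends to zero.

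Section~\ref{sec:circuit} treats $d+2$ sources in dimension $d$, which covers all planar quadrilaterals and all strongly connected networks of deficiency one. Here the binomial equation of the toric locus becomes at most two binomial inequalities (Theorem~\ref{thm:circuit}). The rectangle of \cite[Section 6]{BCS} and the partly reversible square of \cite{BCHJR,MDR} are special cases.

In Section~\ref{sec:alg} we remove the steady state from the general criterion for all networks with nonnegative integer sources (Theorem~\ref{thm:qf}). The resulting formula is large. Proposition~\ref{prop:lower} shows that, for some networks, every description by signs of polynomials is large.

Several of our tools are borrowed. That the realization problem is linear once a steady state is fixed goes back to Szederkényi and Hangos \cite{SH}; see also \cite{CJY}. Duality between prescribed barycentres and convex functions is familiar from Strassen's theorem \cite{Str}. Regular subdivisions and their cones are due to Gelfand, Kapranov and Zelevinsky \cite{GKZ}. The sign counting in Section~\ref{sec:alg} is Hermite's method, combined with a deformation of the kind used in \cite{BPR}.

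\section{Preliminaries}\label{sec:prelim}

A \emph{reaction network}, or \emph{E-graph}, is a finite simple directed graph $G=(V,E)$ with $V\subset\R^n$. Together with rate constants $k\in\R_{>0}^E$, it generates on $\R^n_{>0}$ the system
\begin{equation}\label{eq:system}
 \frac{dx}{dt}=f(x)=\sum_{i=1}^N x^{y_i}u_i,
 \qquad u_i=\sum_{y_i\to y\in E}k_{y_i\to y}\,(y-y_i),
\end{equation}
where $Y=\{y_1,\dots,y_N\}$ is the set of sources. Any pair $(G,k)$ that generates $f$ is a \emph{realization} of $f$. It is \emph{toric} if at some $x\in\R^n_{>0}$ the fluxes $k_{y\to y'}x^y$ entering each vertex have the same sum as those leaving it. Such an $x$ is called \emph{complex balanced}. The realization is \emph{detailed balanced} if at some $x$ every reaction has the same flux as its reverse.

\begin{definition}[\cite{BCS}]
The system \eqref{eq:system} is \emph{disguised toric} if it has a toric realization. The set of $k\in\R^E_{>0}$ for which this holds is the \emph{disguised toric locus} $\hat K(G)$.
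\end{definition}

A \emph{rate matrix} is a square matrix $L$ with nonnegative off-diagonal entries and zero row sums. Its graph has an edge $i\to j$ whenever $L_{ij}>0$, and may have isolated vertices. The realizations of $f$ with vertices in $Y$ are the $N\times N$ rate matrices with $\sum_jL_{ij}(y_j-y_i)=u_i$ for all $i$. Write $\pi(x)$ for the row vector $(x^{y_1},\dots,x^{y_N})$. Then $f(x)=\sum_j(\pi(x)L)_j\,y_j$, and $x$ is complex balanced exactly when $\pi(x)L=0$.

By \cite[Theorem 4.7]{CJY}, a disguised toric system has a toric realization whose vertices are among the $y_i$ with $u_i\neq0$. From now on, all realizations have their vertices in $Y$. We also need the inequality of Horn and Jackson.

\begin{lemma}[\cite{HJ}]\label{lem:HJ}
Let $L$ be a rate matrix, and let $\pi,\pi^*$ be positive row vectors with $\pi^*L=0$. Then $\langle \pi L,\log\pi-\log\pi^*\rangle\le0$, and equality implies $\pi L=0$.
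\end{lemma}

\begin{proof}
With $r_i=\pi_i/\pi_i^*$, the left side is
\[
 \sum_{i\ne j}\pi_i^*L_{ij}\,r_i\log(r_j/r_i)\le\sum_{i\ne j}\pi_i^*L_{ij}(r_j-r_i)=0 .
\]
Equality forces $r_i=r_j$ along every edge, and then $(\pi L)_j=r_j(\pi^*L)_j=0$.
\end{proof}

If $x^*$ is complex balanced for a realization $L$ of $f$, the lemma applied to $\pi(x)$ and $\pi(x^*)$ gives
\begin{equation}\label{eq:HJ}
 \langle f(x),\log x-\log x^*\rangle\le0\qquad\text{for all }x\in\R^n_{>0}.
\end{equation}
It also shows that every positive steady state is complex balanced for $L$.

\section{Folding the Newton polytope}\label{sec:folds}

In this section the network is arbitrary. Let $P$ be the convex hull of $Y$, and let $C_i$ be the closed cone generated by the vectors $y_j-y_i$. We call the system \emph{inward} if $u_i\in C_i$ for all $i$. This is automatic when every vertex of $G$ lies in $P$.

For $h\in\R^N$, let $\varphi_h$ be the largest convex function on $P$ with $\varphi_h(y_i)\le h_i$ for all $i$. Its maximal domains of linearity, or \emph{cells}, are polytopes with vertices in $Y$. The collection of cells is called a \emph{regular subdivision} of $P$.

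\begin{definition}
A regular subdivision is \emph{coarsest} if it has at least two cells and refines no other regular subdivision with at least two cells. A function $\varphi_h$ that induces a coarsest subdivision is called a \emph{fold}.
\end{definition}

Each fold determines a facet of the secondary polytope of $Y$. The next lemma is standard in that theory \cite[Chapter 7]{GKZ}.

\begin{lemma}\label{lem:folds}
A fold is determined by its subdivision, up to a positive factor and an affine summand. Every $\varphi_h$ is the sum of an affine function and finitely many folds.
\end{lemma}

\begin{proof}
Fix a regular subdivision $\Sigma$. Consider the continuous functions on $P$ that are affine on its cells, modulo affine functions. The convex ones form a pointed polyhedral cone, given by requiring a nonnegative bend across each wall between two cells. The subdivision of a member of this cone arises from $\Sigma$ by erasing the walls with zero bend. So the faces of the cone correspond, in an order-preserving way, to the regular subdivisions refined by $\Sigma$. The extreme rays correspond to the coarsest ones. Both claims follow.
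\end{proof}

Let $\Phi$ be a set containing one fold for each coarsest subdivision. It is finite and depends only on $Y$. For $\varphi=\varphi_h$ and $u\in C_i$, the directional derivative is
\begin{equation}\label{eq:derivative}
 \varphi'(y_i;u)=\max\{\langle\nabla(\varphi|_\sigma),u\rangle:\ \sigma\text{ is a cell containing }y_i\}.
\end{equation}
For an inward system we set
\[
 D_\varphi(x)=\sum_{i=1}^N x^{y_i}\varphi'(y_i;u_i).
\]
This expression is additive and positively homogeneous in $\varphi$. If $\varphi$ is affine, it vanishes at every steady state.

\begin{theorem}\label{thm:main}
For every reaction network and all rate constants, the following are equivalent.
\begin{enumerate}
\item The system \eqref{eq:system} is disguised toric.
\item It is inward, it has a positive steady state, and every positive steady state $x$ satisfies $D_\varphi(x)\le0$ for all $\varphi\in\Phi$.
\item It is inward, and some positive steady state $x$ satisfies $D_\varphi(x)\le0$ for all $\varphi\in\Phi$.
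\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $L$ be a toric realization. Then the system is inward and has a positive steady state. Every positive steady state $x$ satisfies $\pi(x)L=0$. The function $\varphi'(y_i;\cdot)$ is sublinear, and convexity gives $\varphi'(y_i;y_j-y_i)\le\varphi(y_j)-\varphi(y_i)$. Hence
\[
 D_\varphi(x)\le\sum_{i\ne j}x^{y_i}L_{ij}\bigl(\varphi(y_j)-\varphi(y_i)\bigr)=\sum_j(\pi(x)L)_j\,\varphi(y_j)=0 .
\]
This proves (2), which clearly implies (3).

Assume (3). It suffices to find numbers $J_{ij}\ge0$, for $i\neq j$, such that
\[
 \sum_jJ_{ij}(y_j-y_i)=x^{y_i}u_i
 \quad\text{and}\quad
 \sum_jJ_{ij}-\sum_jJ_{ji}=0\qquad\text{for all }i,
\]
since the rates $L_{ij}=J_{ij}x^{-y_i}$ then give a toric realization. Suppose there are none. By Farkas' lemma there are $g_1,\dots,g_N\in\R^n$ and $h\in\R^N$ with
\[
 h_i+\langle g_i,y_j-y_i\rangle\le h_j\quad\text{for all }i,j,
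 \qquad\text{and}\qquad
 \sum_ix^{y_i}\langle g_i,u_i\rangle>0 .
\]
By the first set of inequalities, the affine function $y\mapsto h_i+\langle g_i,y-y_i\rangle$ lies below $\varphi_h$ on $P$. It agrees with $\varphi_h$ at $y_i$, because $\varphi_h(y_i)\le h_i$. Since $u_i\in C_i$, it follows that $\langle g_i,u_i\rangle\le\varphi_h'(y_i;u_i)$. Therefore $D_{\varphi_h}(x)>0$. But Lemma~\ref{lem:folds} and (3) give $D_{\varphi_h}(x)\le0$, a contradiction.
\end{proof}

\begin{remark}
Taking $x=(1,\dots,1)$ identifies rate constants with fluxes. The disguised toric flux cone of \cite{BCHJR} therefore consists of the positive fluxes with
\[
 u_i\in C_i\ \text{ for all } i,\qquad \sum_iu_i=0,\qquad \sum_i\varphi'(y_i;u_i)\le0\ \text{ for all }\varphi\in\Phi .
\]
\end{remark}

A fold can have more than two cells: for a triangle with one interior source, the only fold has three. For a convex polygon, the folds are the creases along diagonals. This gives the following result, which is a counterpart of Milton's criterion for wire webs under tension \cite{Mil}.

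\begin{corollary}
Let $y_1,\dots,y_N\in\R^2$ be the vertices of a convex polygon, in counterclockwise order. Let $x$ be a positive steady state, and put $s_j=\sum_{i\le j}x^{y_i}u_i$, so that $s_0=s_N=0$. The system is disguised toric if and only if, for all $i,j$,
\[
 \det(y_j-y_i,\,s_j-s_i)\ge0\qquad\text{and}\qquad\det(y_j-y_i,\,s_{j-1}-s_{i-1})\ge0 .
\]
\end{corollary}

\begin{proof}
Read indices modulo $N$. The inequalities for adjacent $i,j$ say that the system is inward. The fold along the diagonal $y_iy_j$ is $\varphi(y)=\max\{0,-\det(y_j-y_i,y-y_i)\}$. For this fold, $D_\varphi(x)\le0$ means that
\[
 \det(y_j-y_i,\,s_b-s_a)\ge0\qquad\text{for }a\in\{i-1,i\},\ b\in\{j-1,j\}.
\]
Two of these four inequalities are listed in the statement. Consider $(a,b)=(i,j-1)$. The segments $[y_i,y_{j-1}]$ and $[y_{i+1},y_j]$ meet, so $y_j-y_i$ is a nonnegative combination of $y_{j-1}-y_i$ and $y_j-y_{i+1}$. This case thus follows from the first listed inequality for $(i,j-1)$ and the second for $(i+1,j)$. The remaining case follows by exchanging $i$ and $j$.
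\end{proof}

\section{The $N$-gon on a line in every chamber}\label{sec:line}

In this section we eliminate the steady state for collinear sources. Let $G$ be the complete directed graph on the vertices $y_i=y_1+a_iv$, where $v\ne0$ and $0=a_1<\dots<a_N$ are real numbers. The $N$-gon on a line of \cite{BCS} has $a_i=i-1$. We have $u_i=c_iv$ with $c_i=\sum_{j\neq i}k_{ij}(a_j-a_i)$, and
\begin{equation}\label{eq:line}
 f(x)=x^{y_1}p(x^v)\,v,\qquad p(t)=\sum_{i=1}^Nc_it^{a_i}.
\end{equation}
The vectors $c$ that occur are exactly those with $c_1>0>c_N$. In particular, $p$ has a positive root. A source with $c_i=0$ can be deleted from \eqref{eq:line}. Since the spacing is arbitrary, we lose nothing by assuming that all $c_i$ are nonzero.

\begin{definition}
A \emph{chamber} is the set of rate constants on which $c_1,\dots,c_N$ have prescribed nonzero signs. An index $j$ is \emph{repelling} if $c_j<0<c_{j+1}$. The \emph{head} and the \emph{tail} of $p$ at $j$ are
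\[
 H_j(t)=\sum_{i\le j}c_it^{a_i},\qquad T_j(t)=\sum_{i>j}c_it^{a_i-a_{j+1}} .
\]
\end{definition}

Thus $p=H_j+t^{a_{j+1}}T_j$. If $j$ is repelling, then $H_j$ and $T_j$ are both positive for small $t$ and negative for large $t$. Let $\rho_j$ be the \emph{smallest} positive root of $H_j$, and let $\lambda_j$ be the \emph{largest} positive root of $T_j$.

\begin{theorem}\label{thm:line}
Consider a system \eqref{eq:line} with $c_1>0>c_N$ and all $c_i\neq0$. Let $\tau$ be any positive root of $p$. The following are equivalent.
\begin{enumerate}
\item The system is disguised toric.
\item We have $\lambda_j\le\rho_j$ for every repelling $j$.
\item We have $H_j(\tau)\ge0$ for every repelling $j$.
\item The system has a detailed balanced realization that uses only reactions between neighbouring vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $S_j=H_j(\tau)$. Then $S_0=S_N=0$, while $S_1>0$ and $S_{N-1}>0$. Fix a positive $x$ with $x^v=\tau$.

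(1)$\Rightarrow$(2). For $1<j<N$, the function $\varphi(y_1+av)=\max\{0,a-a_j\}$ is a fold, and $D_\varphi(x)=-x^{y_1}\min\{S_{j-1},S_j\}$. By Theorem~\ref{thm:main}, all $S_j$ are nonnegative. Summation by parts gives, for $\theta>0$,
\begin{equation}\label{eq:abel}
\begin{aligned}
 H_j(\theta\tau)&=S_j\theta^{a_j}+\sum_{0<i<j}S_i(\theta^{a_i}-\theta^{a_{i+1}}),\\
 (\theta\tau)^{a_{j+1}}T_j(\theta\tau)&=-S_j\theta^{a_{j+1}}+\sum_{j<i<N}S_i(\theta^{a_i}-\theta^{a_{i+1}}).
\end{aligned}
\end{equation}
The first expression is positive for $\theta<1$, and the second is negative for $\theta>1$. Hence $\lambda_j\le\tau\le\rho_j$ for every repelling $j$.

(2)$\Rightarrow$(3). If $j$ is repelling and $H_j(\tau)<0$, then $T_j(\tau)>0$. This gives $\rho_j<\tau<\lambda_j$.

(3)$\Rightarrow$(4). A negative minimum of $S_0,\dots,S_N$ could only occur at a repelling index. So all $S_j$ are nonnegative. For $1\le j<N$ choose the rates
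\[
 L_{j,j+1}=\frac{S_j\,\tau^{-a_j}}{a_{j+1}-a_j},\qquad L_{j+1,j}=\frac{S_j\,\tau^{-a_{j+1}}}{a_{j+1}-a_j}.
\]
They are detailed balanced at $x$. The coefficient of $x^{y_j}$ in the system they generate is $\tau^{-a_j}(S_j-S_{j-1})v=c_jv$.

(4)$\Rightarrow$(1). Detailed balance implies complex balance.
\end{proof}

\begin{example}\label{ex:small}
The single-sign-change chambers are those with no repelling index, so we recover \cite[Theorem 7.2]{BCS}. For $N=4$, the only other chamber has $c=(k_1^*,-k_2^*,k_3^*,-k_4^*)$ with all $k_i^*>0$. There, condition (2) reads
\[
 (k_3^*/k_4^*)^{1/(a_4-a_3)}\le(k_1^*/k_2^*)^{1/(a_2-a_1)} .
\]
For equal spacing this is \cite[Theorem 4.3]{BCS}.

Now let $N=5$ and $a_i=i-1$. There is at most one repelling index $j$. One of $H_j,T_j$ is linear, and the other has a single positive root. Evaluating the latter at the root of the former, we find that the locus is given by
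\[
 \begin{array}{ll}
 c_2^2c_3-c_1c_2c_4+c_1^2c_5\le0&\quad\text{if }c_2<0<c_3,\\[2pt]
 c_1c_5^2-c_2c_4c_5+c_3c_4^2\ge0&\quad\text{if }c_3<0<c_4 .
 \end{array}
\]
\end{example}

The theorem extends to every network with a one-dimensional stoichiometric subspace.

\begin{corollary}
Suppose that all $u_i$ in \eqref{eq:system} are multiples of $v\neq0$. Group the sources with $u_i\ne0$ along lines parallel to $v$, and write the contribution of each line $\ell$ in the form \eqref{eq:line}, with a function $p_\ell$. The system is disguised toric if and only if the $p_\ell$ have a common positive root, and each of them has a positive first coefficient, has a negative last coefficient, and satisfies condition \textup{(2)} of Theorem~\ref{thm:line}.
\end{corollary}

\begin{proof}
If the conditions hold, take the union of the realizations constructed above at the common root. Conversely, let $J_{ij}$ be the fluxes of a toric realization at a complex balanced state $x$. For $\xi\perp v$ put $\eta_i=\langle\xi,y_i\rangle$. Then
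\[
 0=\sum_{i\neq j}J_{ij}(\eta_j^2-\eta_i^2)=\sum_{i\neq j}J_{ij}(\eta_j-\eta_i)^2+2\sum_i\eta_ix^{y_i}\langle\xi,u_i\rangle .
\]
The last sum vanishes, so every reaction of the realization is parallel to $v$. Each line therefore carries its own toric system, complex balanced at $x$. That system is inward, which gives the signs, and Theorem~\ref{thm:line} applies to it.
\end{proof}

\subsection{The boundary of the locus}
For the rest of this section, let $a_i=i-1$. For a repelling index $j$, put $R_j=\Res(H_j,T_j)$. This is the resultant of two generic polynomials of positive degrees $j-1$ and $N-j-1$. It is thus an irreducible polynomial of degree $N-2$ in $c$. Since $k\mapsto c$ is a linear surjection $\R^E\to\R^N$, it is also irreducible in $k$.

\begin{theorem}\label{thm:boundary}
Let $G$ be the $N$-gon on a line.
\begin{enumerate}
\item In each chamber, none of the inequalities $\lambda_j\le\rho_j$ is redundant. The boundary of $\hat K(G)$ inside the chamber is Zariski dense in the union of the hypersurfaces $R_j=0$ with $j$ repelling.
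\item The locus $\hat K(G)$ is cut out of each chamber by finitely many simultaneous polynomial inequalities, strict or not, if and only if $N\le5$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $R_j(c)\ne0$ for all repelling $j$. Choose a positive root $\tau$ at which $p$ changes sign. Then $H_j(\tau)\neq0$ for these $j$, since otherwise $T_j(\tau)=0$ as well. Polynomials near $p$ have a root near $\tau$. By condition (3) of Theorem~\ref{thm:line}, $c$ is not a boundary point.

Now fix a repelling $j$. Choose numbers $S_0,\dots,S_N$ with $S_0=S_j=S_N=0$ and all others positive, such that the differences $c_i=S_i-S_{i-1}$ have the signs of the chamber. To do so, choose the blocks $S_1,\dots,S_{j-1}$ and $S_{j+1},\dots,S_{N-1}$ with the required rises and falls, and shift them upwards. Then $p(1)=0$ and $p'(1)=-\sum_iS_i<0$. So the root $1$ extends to a smooth function $\tau(c)$, and near this point the locus is given by $H_j(\tau(c))\ge0$. Varying $S_j$ alone keeps $\tau=1$, so $H_j(\tau(c))$ has nonzero differential. The boundary therefore contains a piece of a smooth real hypersurface on which $R_j=0$. As $R_j$ is irreducible, this piece is Zariski dense in $R_j=0$.

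For any other repelling index $i$, formula \eqref{eq:abel} gives $\lambda_i<1<\rho_i$ at the chosen point. This condition is open in the chamber. Nearby points outside the locus thus violate only the inequality for $j$.

(2) For $N\le5$ see Example~\ref{ex:small}. For $N\ge6$ we use a standard obstruction: the Zariski closure of the boundary passes through the interior. Take the chamber $(+,+,-,+,-,\dots,-)$, whose only repelling index is $3$. Suppose that nonzero polynomials $g_1,\dots,g_r$ cut out the locus, through conditions $g_i\ge0$ or $g_i>0$. Write $g_i=R_3^{m_i}\tilde g_i$, where $R_3$ does not divide $\tilde g_i$. The piece of boundary found in (1) contains a point where no $\tilde g_i$ vanishes. The locus lies on only one side of this piece, so some $m_i$ is odd.

Now consider the point of the same chamber given by
\[
 H_3=(1+t)(2-t),\qquad T_3=(1+t)\bigl(1-t-(t+t^2+\dots+t^{N-5})\bigr).
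\]
Here $\lambda_3<1<\rho_3$, so this is an interior point of the locus. With $H_3$ fixed, we have $R_3=\pm T_3(2)T_3(-1)$. Hence $R_3=0$ and $\partial R_3/\partial c_4=\pm T_3(2)\neq0$ at this point. After a small move along $R_3=0$, we may also assume $\tilde g_i\ne0$. Then $g_i$ changes sign in the interior of the locus, a contradiction.
\end{proof}

The next result measures what is gained by treating all chambers.

\begin{proposition}
Choose $k$ uniformly in $(0,1)^E$. There is $\gamma>0$ such that, for large $N$, the vector $k$ lies in $\hat K(G)$ with probability at least $1-e^{-\gamma N}$, and in a single-sign-change chamber with probability at most $e^{-\gamma\sqrt N}$.
\end{proposition}

\begin{proof}
The $c_i$ are independent, with means $N(N+1-2i)/4$. Fix a small $\eta>0$. By Hoeffding's inequality, all of them lie within $\eta N^2$ of their means with probability at least $1-2Ne^{-2\eta^2N}$. In that event every repelling $j$ satisfies $j/N=1/2+O(\eta+1/N)$. Moreover, uniformly in $j$ and $|\sigma|\le1$,
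\[
 4N^{-3}H_j(e^{\sigma/N})=\int_0^{j/N}(1-2s)e^{\sigma s}\,ds+O(\eta+1/N).
\]
For $j=N$, the integral is positive at $\sigma=-1$ and negative at $\sigma=1$. The integral over $[0,1/2]$ is at least $1/(4e)$. So, for small $\eta$ and large $N$, condition (3) of Theorem~\ref{thm:line} holds at some root $\tau\in[e^{-1/N},e^{1/N}]$.

If $|i-N/2|\le\sqrt N$, then $c_i$ has mean $O(N^{3/2})$ and variance of order $N^3$, and its independent summands are bounded by $N$. By the Berry--Esseen theorem, it takes each sign with probability bounded away from zero. This range contains at least $\sqrt N-1$ disjoint pairs $(i,i+1)$. Independently, each pair gives a repelling index with probability bounded away from zero.
\end{proof}

\section{Planar quadrilaterals and networks of deficiency one}\label{sec:circuit}

In this section the dimension $d$ of $P$ is arbitrary and $N=d+2$. The sources then satisfy a single affine relation, up to scale:
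\[
 \sum_iz_i=0,\qquad\sum_iz_iy_i=0 .
\]
Let $Z_+$ and $Z_-$ be the sets of indices where $z_i$ is positive and negative, respectively. Both are nonempty. Since the sources are distinct, we may choose the sign of $z$ so that $|Z_+|\ge2$.

Fix a realization $L^\circ$, and regard $z$ as a row vector. The realizations are exactly the matrices $L^\circ+sz$, where the column vector $s$ satisfies $s_i^-\le s_i\le s_i^+$ for
\begin{equation}\label{eq:box}
 s_i^-=-\min_{j\in Z_+\setminus\{i\}}\frac{L^\circ_{ij}}{z_j},
 \qquad
 s_i^+=\min_{j\in Z_-\setminus\{i\}}\frac{L^\circ_{ij}}{|z_j|}.
\end{equation}
These numbers are finite, except that $s_m^+=\infty$ when $Z_-=\{m\}$. Define the \emph{extreme realizations} $L^-=L^\circ+s^-z$ and, if $|Z_-|\ge2$, $L^+=L^\circ+s^+z$.

For a rate matrix $L$, let $K_i(L)$ be the sum, over all spanning trees directed towards $i$, of the product of the rates in the tree. The matrix-tree theorem gives $K(L)L=0$. Put
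\[
 B(L)=\prod_{i\in Z_+}K_i(L)^{z_i}-\prod_{i\in Z_-}K_i(L)^{-z_i}.
\]
A positive vector $\pi$ is proportional to some $\pi(x)$ if and only if $\langle z,\log\pi\rangle=0$. Hence a strongly connected $L$ is toric if and only if $B(L)=0$, as in \cite{CDSS}.

\begin{theorem}\label{thm:circuit}
Let $N=d+2$, and suppose that $L^\circ$ is strongly connected. The system is disguised toric if and only if
\[
 B(L^-)\le0\le B(L^+),
\]
where the second inequality is omitted if $|Z_-|=1$. In particular, taking $L^\circ_{ij}=k_{ij}$, this describes $\hat K(G)$ for every strongly connected network $G$ of deficiency one.
\end{theorem}

\begin{proof}
We first show that $B(L^-)<0$ whenever $L^-$ is not strongly connected. Let $U$ be a terminal strong component of $L^-$. Some edge of $L^\circ$ leaves $U$, say from the vertex $i$. For every $j\notin U$ we have $L^-_{ij}=0$, and so $L^\circ_{ij}=|s_i^-|z_j$. It follows that $z_j\ge0$ for all $j\notin U$, with strict inequality at least once. Thus $Z_-\subseteq U$ and $Z_+\not\subseteq U$. In particular $U$ is the only terminal component, so $K_j(L^-)>0$ exactly for $j\in U$. This gives $B(L^-)<0$. By symmetry, $B(L^+)>0$ whenever $L^+$ is defined and not strongly connected.

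Suppose that a realization $L$ is complex balanced at $x$. To prove $B(L^-)\le0$, we may assume that $L^-$ is strongly connected. Write $L=L^-+sz$ with $s\ge0$. If $s=0$, then $B(L^-)=0$. Otherwise put $\pi=K(L^-)$, so that $\pi L=(\pi s)z$ with $\pi s>0$. Since $\langle z,\log\pi(x)\rangle=0$, Lemma~\ref{lem:HJ} yields
\[
 0\ge\langle\pi L,\log\pi-\log\pi(x)\rangle=(\pi s)\,\langle z,\log\pi\rangle .
\]
Hence $B(L^-)\le0$. The inequality $B(L^+)\ge0$ follows in the same way, with $-z$ in place of $z$.

Conversely, assume the inequalities. If $B(L^\circ)\ge0$, then $B$ vanishes at some realization $L$ on the segment from $L^\circ$ to $L^-$. If $L\neq L^-$, then $L$ contains all edges of $L^\circ$. If $L=L^-$, the first paragraph applies. In both cases $L$ is strongly connected, and hence toric.

If $B(L^\circ)<0$ and $|Z_-|\ge2$, we use $L^+$ instead. Finally, let $B(L^\circ)<0$ and $Z_-=\{m\}$. Add $tz$ to row $m$ of $L^\circ$, and let $t\to\infty$. These realizations are strongly connected, and $K_m$ stays constant. For each $j\in Z_+$ we have $K_j\to\infty$, because in any tree directed towards $j$ the edge leaving $m$ can be replaced by $m\to j$. So $B$ vanishes for some $t>0$.
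\end{proof}

\begin{remark}
The theorem also settles the systems with $N=d+2$ that have no strongly connected realization. Toric realizations are weakly reversible, so assume that a weakly reversible realization exists. By averaging, there is one, $L^\circ$, whose graph contains the graphs of all the others.

If $Z_+\cup Z_-$ lies in one component of $L^\circ$, the condition $\langle z,\log\pi\rangle=0$ involves only that component, and we apply the theorem to it. Otherwise, adding a nonzero multiple of $z$ to a row would create a nonzero entry between two components. Then $L^\circ$ is the only weakly reversible realization, and the system is disguised toric exactly when $L^\circ$ is toric.
\end{remark}

\begin{example}
In the rectangle of \cite[Section 6]{BCS}, we have $z=(1,-1,1,-1)$. One realization joins each corner $y_i$ to its horizontal neighbour at rate $\alpha k_i$ and to its vertical neighbour at rate $\beta k_i$. Let $\alpha>\beta>0$. The left kernel of $L^+$ is spanned by
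\[
 \Bigl(\frac{\alpha+\beta}{k_1},\frac{\alpha-\beta}{k_2},\frac{\alpha+\beta}{k_3},\frac{\alpha-\beta}{k_4}\Bigr).
\]
So $B(L^+)\ge0$ reads $k_1k_3/(k_2k_4)\le(\alpha+\beta)^2/(\alpha-\beta)^2$. The realization $L^-$ gives the reciprocal lower bound. This recovers \cite[Corollary 6.2]{BCS}.
\end{example}

\section{A quantifier-free formula for the disguised toric locus}\label{sec:alg}

We now return to an arbitrary network and remove the steady state from Theorem~\ref{thm:main}. We assume that $Y\subset\mathbb Z^n_{\ge0}$. Some such assumption is needed: by Example~\ref{ex:small}, the locus need not be semialgebraic for irrational sources.

The zeros of $f$ need not be isolated, so we deform it. Fix an integer $q$ larger than the total degree of every $x^{y_i}$. For $\eps>0$ put
\[
 f_l^\eps(x)=f_l(x)+\eps(1-x_l^q),\qquad l=1,\dots,n.
\]
The leading monomials $x_l^q$ are pairwise coprime. Hence the algebra $\R[x]/(f^\eps_1,\dots,f^\eps_n)$ has the basis $x^\alpha$ with $0\le\alpha_l<q$, and one computes in it with the rule $x_l^q=1+f_l/\eps$.

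For a polynomial $Q$, let $\Her(Q)$ be the symmetric matrix whose $(\alpha,\beta)$ entry is the trace of multiplication by $Qx^{\alpha+\beta}$ in this algebra. Hermite's theorem \cite[Section 4.6]{BPR} states that its signature is the sum of the signs of $Q$ over the distinct real zeros of $f^\eps$. Consequently,
\[
 \nu(Q)=2^{-n}\sum_{e\in\{1,2\}^n}\sig\Her(x^eQ)
\]
is the sum of the signs of $Q$ over the set $X_\eps$ of positive zeros of $f^\eps$. We apply this to $Q=1$ and, with a second parameter $\delta>0$, to
\[
 Q_0=x_1\cdots x_n\Bigl(1-\delta\sum_l(x_l+x_l^{-1})\Bigr),
 \qquad Q_\varphi=\delta-D_\varphi\quad(\varphi\in\Phi).
\]

The characteristic polynomial of a real symmetric matrix has only real roots. By Descartes' rule, the signs of its coefficients determine the signature. In our case each coefficient is a finite sum $\sum\gamma_{ab}\,\eps^{-a}\delta^b$, where the $\gamma_{ab}$ are polynomials in $k$ and in the numbers $\varphi'(y_i;u_i)$. By \eqref{eq:derivative}, these numbers are maxima of linear forms in $k$.

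Fix $k$, take $\delta$ sufficiently small, and then take $\eps$ sufficiently small in terms of $\delta$. Such a sum then has the sign of its first nonzero $\gamma_{ab}$, ordered by decreasing $a$ and then by increasing $b$. So $\nu(Q)$ takes an eventual value $\nu_0(Q)$, which is read off from the signs of finitely many polynomials in $k$.

\begin{theorem}\label{thm:qf}
Let $G$ be any reaction network with sources in $\mathbb Z^n_{\ge0}$. Then $k\in\hat K(G)$ if and only if the system is inward and
\[
 \nu_0(Q_0)=\nu_0(1)>0,\qquad \nu_0(Q_\varphi)=\nu_0(1)\quad\text{for all }\varphi\in\Phi .
\]
\end{theorem}

\begin{proof}
The displayed conditions say the following. For every sufficiently small $\delta$, and then every sufficiently small $\eps$, the set $X_\eps$ is nonempty, and on it $Q_0>0$ and $D_\varphi<\delta$ for all $\varphi\in\Phi$.

Assume this, and let the system be inward. The inequality $Q_0>0$ for one fixed $\delta$ confines $X_\eps$, for all small $\eps$, to one compact subset of $\R^n_{>0}$. So the sets $X_\eps$ have an accumulation point $x\in\R^n_{>0}$ as $\eps\to0$. It satisfies $f(x)=0$ and $D_\varphi(x)\le\delta$ for every small $\delta$. By Theorem~\ref{thm:main}, the system is disguised toric.

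Conversely, let $x^*$ be complex balanced for some realization. The system is then inward. Put
\[
 \psi(x)=\sum_l(x_l^q-1)\log(x_l/x_l^*).
\]
Each summand is bounded below and tends to $+\infty$ as $x_l\to0$ or $x_l\to\infty$. Hence $M=\{\psi\le0\}$ is a compact subset of $\R^n_{>0}$. By \eqref{eq:HJ},
\[
 \langle f^\eps(x),\log x-\log x^*\rangle\le-\eps\psi(x).
\]
This shows that $X_\eps\subseteq M$ for all $\eps>0$. It also shows that the vector field $\xi\mapsto f^\eps(e^\xi)$ points inwards on large spheres centred at $\log x^*$. So $X_\eps\ne\emptyset$ by Brouwer's theorem.

For small $\delta$ we have $Q_0>0$ on $M$. Every accumulation point of the sets $X_\eps$ as $\eps\to0$ is a positive steady state, where $D_\varphi\le0$ by Theorem~\ref{thm:main}(2). By compactness, $D_\varphi<\delta$ on $X_\eps$ for small $\eps$.
\end{proof}

\begin{alg}\hfill

\noindent Input: a reaction network $G$ with sources in $\mathbb Z^n_{\ge0}$.

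\noindent Output: a quantifier-free description of $\hat K(G)$.

\textbf{Step 1.} Write down the linear inequalities $u_i\in C_i$, using the facets and the affine span of $P$.

\textbf{Step 2.} List the coarsest regular subdivisions of $P$ with vertices in $Y$, and form the polynomials $D_\varphi$.

\textbf{Step 3.} Expand the characteristic polynomials of the matrices $\Her(x^eQ)$, for $Q=1$, $Q_0$ and $Q_\varphi$, in powers of $\eps^{-1}$ and $\delta$.

\textbf{Step 4.} Return the inequalities of Step 1 and the sign conditions of Theorem~\ref{thm:qf}.
\end{alg}

The output is much larger than the closed forms of Sections~\ref{sec:line} and~\ref{sec:circuit}, and we do not claim that it is minimal. However, no short description by polynomials exists in general. Even in deficiency one, the brevity of Theorem~\ref{thm:circuit} depends on the minima in \eqref{eq:box}.

\begin{proposition}\label{prop:lower}
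For $n\ge3$, let $G$ be the complete graph on $y_0=(1,\dots,1)$ and $y_i=ne_i$, $1\le i\le n$. In any description of $\hat K(G)$ by a Boolean combination of sign conditions on polynomials in $k$, the degrees of the polynomials add up to at least $(n-1)^{n-1}$.
\end{proposition}

\begin{proof}
Here $z=(-n,1,\dots,1)$. Restrict to the linear subspace $W$ of those $k$ for which $x=(1,\dots,1)$ is a steady state. On $W$, the rate matrix $L^\circ$ of $k$ satisfies $(1,\dots,1)L^\circ=\mu(k)z$ for a linear form $\mu$. A realization $L^\circ+sz$ is toric if and only if it is complex balanced at this steady state, that is, if and only if $\mu(k)+\sum_is_i=0$. We have $s_0^+=\infty$. So by \eqref{eq:box}, a positive $k\in W$ lies in $\hat K(G)$ if and only if
\[
 \ell_\sigma(k):=\sum_{i=0}^nk_{i,\sigma(i)}-\mu(k)\ge0
\]
for every map $\sigma$ with $\sigma(i)\in\{1,\dots,n\}\setminus\{i\}$. No $\ell_\sigma$ vanishes identically on $W$, as we see by setting all rates equal to $1$.

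Consider the $(n-1)^{n-1}$ maps with $\sigma(0)=1$ and $\sigma(2)=3$. For each of them, the graph obtained from $G$ by deleting the edges $i\to\sigma(i)$ is strongly connected. It therefore carries positive rates that are complex balanced at $(1,\dots,1)$. Adding $sz$, for a small positive $s$, gives a positive $k\in W$ at which $\ell_\sigma$ vanishes and all other forms $\ell_{\sigma'}$ are positive.

The boundary of the locus in $W\cap\R^E_{>0}$ thus contains open pieces of $(n-1)^{n-1}$ distinct hyperplanes. Restrict the polynomials of a description to $W$, and discard those that become zero. The product of the rest vanishes on this boundary, and hence on all these hyperplanes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BCHJR} B. Boros, G. Craciun, O. Henriksson, J. Jin and D. Rojas La Luz, \emph{A flux-based approach for analyzing the disguised toric locus of reaction networks}, arXiv:2510.03621.

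\bibitem{BCS} L. Brustenga i Moncusí, G. Craciun and M.-\c S. Sorea, \emph{Disguised toric dynamical systems}, J. Pure Appl. Algebra 226 (2022), 107035; arXiv:2006.01289.

\bibitem{CDJ1} G. Craciun, A. Deshpande and J. Jin, \emph{On the connectivity of the disguised toric locus of a reaction network}, arXiv:2306.13241.

\bibitem{CDJ2} G. Craciun, A. Deshpande and J. Jin, \emph{The dimension of the disguised toric locus of a reaction network}, arXiv:2412.02620.

\bibitem{CDSS} G. Craciun, A. Dickenstein, A. Shiu and B. Sturmfels, \emph{Toric dynamical systems}, J. Symbolic Comput. 44 (2009), 1551--1565.

\bibitem{CJY} G. Craciun, J. Jin and P. Y. Yu, \emph{An efficient characterization of complex-balanced, detailed-balanced, and weakly reversible systems}, SIAM J. Appl. Math. 80 (2020), 183--205.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkhäuser, 1994.

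\bibitem{HSSY} S. J. Haque, M. Satriano, M.-\c S. Sorea and P. Y. Yu, \emph{The disguised toric locus and affine equivalence of reaction networks}, arXiv:2205.06629.

\bibitem{HJ} F. Horn and R. Jackson, \emph{General mass action kinetics}, Arch. Rational Mech. Anal. 47 (1972), 81--116.

\bibitem{Mil} G. W. Milton, \emph{The set of forces that ideal trusses, or wire webs, under tension can support}, arXiv:1705.00381.

\bibitem{MDR} S. Müller, A. Deshpande and G. Regensburger, \emph{Disguised complex balance via positive algebraic geometry}, arXiv:2607.04810.

\bibitem{Str} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965), 423--439.

\bibitem{SH} G. Szederkényi and K. M. Hangos, \emph{Finding complex balanced and detailed balanced realizations of chemical reaction networks}, J. Math. Chem. 49 (2011), 1163--1179.

\end{thebibliography}

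\end{document}
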